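\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Hypergraph removal lemma]{A short elementary proof of the strong hypergraph removal lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tao strengthened the hypergraph removal lemma of Gowers and of Nagle, R\"odl, Schacht and Skokan by showing that the approximating hypergraph can be taken to have bounded complexity. We give a short, finitary and self-contained proof of this strong form. A greedy procedure confines all irregularity to a small exceptional set, and copies are then counted one edge at a time, up to a constant factor, from a single inequality. The proof uses neither a limit object nor any count of auxiliary larger hypergraphs.
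\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the hypergraph removal lemma, in the strong form due to Tao \cite{tao}. The model for such results is the following theorem of Ruzsa and Szemer\'edi.

\begin{theorem}[Triangle removal lemma \cite{rsz}]\label{triangle}
For every $\eps>0$ there is a $\delta>0$ such that any graph with $N$ vertices and at most $\delta N^3$ triangles can be made triangle-free by deleting at most $\eps N^2$ edges.
\end{theorem}

The usual proof, by Szemer\'edi's regularity lemma \cite{sz-reg}, gives more: all but $\eps N^2$ of the edges lie in a blow-up of a triangle-free graph of bounded size. Tao's theorem extends this sharper statement to hypergraphs. We state it in essentially his notation.

\begin{definition}[Product spaces]
Let $J$ be a finite set and let $(V_j)_{j\in J}$ be finite non-empty sets. For $e\subseteq J$ put $V_e:=\prod_{j\in e}V_j$. We write $\P$ and $\E$ for probability and expectation under the uniform measure on $V_J$, and $\A_e$ for the $\sigma$-algebra of subsets of $V_J$ that depend only on the coordinates $x_e=(x_j)_{j\in e}$. The \emph{complexity} of a $\sigma$-algebra is the smallest size of a family of sets generating it. An empty intersection of subsets of $V_J$ is understood to be $V_J$.
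\end{definition}

As usual, $O_{J,\delta}(1)$ is a quantity bounded in terms of $J$ and $\delta$. The notation $o_{\delta\to0;J}(1)$ means in addition that, for fixed $J$, the bound tends to zero with $\delta$.

\begin{theorem}[Hypergraph removal lemma {\cite[Theorem 1.13]{tao}}]\label{main}
Let $d\ge1$ and let $H_d$ be a family of $d$-element subsets of $J$. Suppose that $0<\delta<1$ and that the sets $E_e\in\A_e$, $e\in H_d$, satisfy
\[
\P\Bigl(\bigcap_{e\in H_d}E_e\Bigr)\le\delta .
\]
Then there are sets $E'_e\in\A_e$ with
\[
\bigcap_{e\in H_d}E'_e=\emptyset
\qquad\text{and}\qquad
\P(E_e\setminus E'_e)=o_{\delta\to0;J}(1)\quad\text{for all }e\in H_d .
\]
Moreover, there are $\sigma$-algebras $\B_f\subseteq\A_f$ of complexity $O_{J,\delta}(1)$, one for each $f\subseteq J$ with $|f|<d$, such that each $E'_e$ lies in the $\sigma$-algebra $\bigvee_{f\subsetneq e}\B_f$ generated by the $\B_f$ with $f\subsetneq e$.
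\end{theorem}

Without its last sentence, this is the partite form of the removal lemma of Gowers \cite{gowers} and of Nagle, R\"odl, Schacht and Skokan \cite{nrs,rsk,rsk2}. That form already implies Szemer\'edi's theorem and its multidimensional extension; see \cite{fr,gowers,soly}. The complexity bound is used in Tao's work on the Gaussian primes \cite{tao-primes}.

Any proof by regularization meets the following difficulty. The edges of a given size are regular only up to an error $\eps$, which may be far larger than the densities of the lower-order cells on which they sit. One must therefore rule out that the copies being counted concentrate where the error occurs. Earlier proofs deal with this in two ways.

The finitary proofs \cite{gowers,nrs,rs,tao,ishigami} establish an asymptotically exact counting lemma. In the streamlined versions of Tao \cite{tao} and Ishigami \cite{ishigami}, the error is isolated by the Cauchy--Schwarz inequality. This duplicates vertices, so the induction has to count hypergraphs larger than the given one. The infinitary proofs of Tao \cite{tao-corr}, Elek and Szegedy \cite{es} and Towsner \cite{towsner} (see also Austin \cite{austin}) involve less computation. In exchange, they must construct a limit object, such as an exchangeable random hypergraph or an ultraproduct with its Loeb measures, prove its independence properties, prove a removal lemma in the limit, and transfer the result back.

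Our proof stays inside the finite set $V_J$ and involves only the subsets of the edges of $H_d$. For each such subset $e$, we greedily collect the places where regularity fails into a small set $X_e\in\A_e$. Outside $X_e$, imposing an edge of relative density $p$ multiplies a count by a factor between $p/2$ and $2p$, up to a negligible additive error. The upper bound needs no information about how the copies meet $X_e$, since we simply throw $X_e$ away. It can therefore be iterated with the edges taken in different orders, and a suitable order shows that few copies meet any exceptional set. This in turn allows the lower bound to be iterated. We lose a constant factor for each edge, which does not matter for removal. The regularity lemma behind this argument has one partition for each $e$ and the same $\eps$ at every level, and all the levels are regularized in one loop.

Much of the framework is borrowed. The closest earlier work is \cite{tao}, from which we take the probabilistic language, the plan of discarding bad atoms, and the device of freezing coordinates (Lemma \ref{freeze}). A footnote in Section 4 of that paper suggests, without carrying it out, that equidistribution of the lower-order atoms could replace the Cauchy--Schwarz step. Our estimate \eqref{few} can be viewed as a crude one-sided substitute for such equidistribution. The energy argument goes back to Szemer\'edi \cite{sz-reg}, and error terms depending on the number of atoms appear in \cite{afks}. Testing regularity against unions of many boxes is the idea behind the $(\delta,r)$-regularity of Frankl and R\"odl \cite{fr}. Gaining very strong regularity by altering a small set is the idea behind the regular approximation lemma of R\"odl and Schacht \cite{rs}. What appears to be new is the formulation and greedy proof of Lemma \ref{regularity}, together with the counting argument of Section \ref{count-sec}. No result from these papers is assumed.

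Section \ref{reg-sec} proves the regularity lemma. Section \ref{statement-sec} states the counting lemma and deduces Theorem \ref{main}, and Section \ref{count-sec} proves the counting lemma.

\section{Exceptional sets and the regularity lemma}\label{reg-sec}

Fix $J$, $(V_j)_{j\in J}$ and $H_d$ as in Theorem \ref{main}. Note that $H_d$ is non-empty, because $\delta<1$. Let $H$ be the family of all subsets of members of $H_d$, and list it as
\[
H=\{e_1,\dots,e_n\},\qquad |e_1|\le\dots\le|e_n| .
\]
Thus $n\le2^{|J|}$, and $e_j\subseteq e_i$ implies $j\le i$.

\begin{definition}[Partition systems and boxes]
A \emph{partition system} assigns to each $e\in H$ a partition $\Q_e$ of $V_J$ into non-empty sets from $\A_e$, called \emph{atoms}. We write $|\Q_e|$ for the number of atoms, $\Q_{<e}$ for the common refinement of the $\Q_f$ with $f\subsetneq e$, and $\E(\cdot|\Q_{<e})$ for the operation of averaging a function over each atom of $\Q_{<e}$. (For $e=\emptyset$, the partition $\Q_{<e}$ is trivial.)

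An \emph{$e$-box} is a set $C=\bigcap_{f\subsetneq e}C_f$ with $C_f\in\A_f$. We call $C_f$ its \emph{$f$-side}.
\end{definition}

\begin{example}
If $e=\{1,2\}$, an $e$-box is a rectangle in $V_1\times V_2$, with the other coordinates left free. The partition $\Q_e$ is an edge-colouring of $V_1\times V_2$, and $\Q_{<e}$ is the grid formed by partitions of $V_1$ and $V_2$.
\end{example}

\begin{lemma}[Regularity lemma]\label{regularity}
Let $\eps>0$, and let $\eta(M)>0$ be any function of a positive integer $M$. There is an $M_*$, depending only on $n$, $\eps$ and $\eta$, with the following property. Every partition system with at most two atoms in each partition has a refinement $(\Q_e)_{e\in H}$ for which there are an integer $M\le M_*$ and sets $X_e\in\A_e$ with
\[
|\Q_e|\le M,\qquad \P(X_e)\le\eps,
\]
and
\begin{equation}\label{reg}
\Bigl|\E\Bigl(\bigl(1_A-\E(1_A|\Q_{<e})\bigr)1_{C\setminus X_e}\Bigr)\Bigr|
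\le\frac{\eps}{|\Q_e|}\,\P(C\setminus X_e)+\eta(M)
\end{equation}
for all $e\in H$, all atoms $A\in\Q_e$ and all $e$-boxes $C$.
\end{lemma}

\begin{proof}
Start from the given system with $M:=2$, and repeat the following two steps.

\begin{itemize}
\item Step 1. For each $e\in H$, set $X_e:=\emptyset$. While \eqref{reg} fails for some $A$ and $C$, add the \emph{piece} $Y:=C\setminus X_e$ to $X_e$. The left side of \eqref{reg} is at most $\P(Y)$, so every piece has probability greater than $\eta(M)$. The pieces are disjoint, so this stops after at most $1/\eta(M)$ boxes have been used. At that point \eqref{reg} holds for all $A$ and $C$.

\item Step 2. If $\P(X_e)\le\eps$ for every $e$, halt. Otherwise choose one $e$ with $\P(X_e)>\eps$. For each $f\subsetneq e$, refine $\Q_f$ by the $f$-sides of the boxes used to build $X_e$. Replace $M$ by $2^{\lceil1/\eta(M)\rceil}M$, which bounds the sizes of the new partitions, and return to Step 1.
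\end{itemize}

The value $M_t$ of $M$ after $t$ rounds depends only on $t$ and $\eta$, so it suffices to bound the number of rounds. For each $e\in H$ consider the integer
\[
h_e:=\Bigl\lfloor\frac{|\Q_e|^2}{\eps^3}\sum_{A\in\Q_e}\E\bigl(|1_A-\E(1_A|\Q_{<e})|^2\bigr)\Bigr\rfloor .
\]
The sum is at most $\sum_A\P(A)=1$, so $0\le h_e\le M^2/\eps^3$.

Suppose that Step 2 chooses $e$ and refines $\Q_{<e}$ to $\Q'_{<e}$. The partition $\Q_e$ does not change. By Pythagoras' theorem, the sum in $h_e$ decreases by $\sum_A\E(u_A^2)$, where
\[
u_A:=\E(1_A|\Q'_{<e})-\E(1_A|\Q_{<e}).
\]
Let $Y$ be a piece of $X_e$, added because \eqref{reg} failed for the atom $A$. Since $Y$ is a union of atoms of $\Q'_{<e}$, the left side of the failed inequality equals $|\E(u_A1_Y)|$. So the mean of $u_A$ on $Y$ exceeds $\eps/|\Q_e|$ in absolute value, and hence $\E(u_A^21_Y)\ge\eps^2\P(Y)/|\Q_e|^2$. Summing over the pieces gives
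\[
\sum_{A\in\Q_e}\E(u_A^2)\ge\frac{\eps^2}{|\Q_e|^2}\,\P(X_e)\ge\frac{\eps^3}{|\Q_e|^2}.
\]
Thus $h_e$ drops by at least $1$. If $g$ comes after $e$ in the list, then $\Q_g$ is unchanged and $\Q_{<g}$ can only become finer, so $h_g$ does not increase. The vector $(h_{e_n},\dots,h_{e_1})$ therefore decreases strictly in the lexicographic order, and after $t$ rounds its entries are at most $b(t):=M_t^2/\eps^3$.

We finish with a standard fact: if $v_0>v_1>\cdots$ is a lexicographically decreasing sequence in $\N^n$, and the entries of $v_t$ are at most $b(t)$, then its length is bounded in terms of $n$ and the function $b$. This is clear for $n=1$. For $n>1$, the sequence splits into at most $b(0)+1$ runs on which the first entry is constant. By induction on $n$, applied to the function $b(t+\cdot)$, a run starting at time $t$ has length bounded in terms of $n$, $b$ and $t$. This bounds the end of each run in turn.
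\end{proof}

The inequality \eqref{reg} extends to sets that involve coordinates outside $e$. Call a set \emph{$e$-admissible} if it is an intersection of sets, each lying in some $\A_g$ with $g\not\supseteq e$.

\begin{lemma}[Freezing coordinates]\label{freeze}
In Lemma \ref{regularity}, the inequality \eqref{reg} remains true when $C$ is replaced by any $e$-admissible set $T$.
\end{lemma}

\begin{proof}
For $z\in V_{J\setminus e}$ let $T_z:=\{x\in V_J:(x_e,z)\in T\}$. This operation turns a set in $\A_g$ into a set in $\A_{g\cap e}$, and $g\cap e\subsetneq e$ when $g\not\supseteq e$. Hence $T_z$ is an $e$-box. If a function $\phi$ depends only on $x_e$, then $\E(\phi1_T)$ is the average of $\E(\phi1_{T_z})$ over $z$. So we may average \eqref{reg} over the boxes $C=T_z$ and apply the triangle inequality.
\end{proof}

\section{Good atoms and statement of the counting lemma}\label{statement-sec}

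Let $\eps>0$, and set
\begin{equation}\label{constants}
\gamma:=2^{-2n-3},\qquad \eta(M):=\gamma(\eps/M)^n .
\end{equation}
Apply Lemma \ref{regularity} to the system consisting of the partition generated by $E_e$ for each $e\in H_d$, and the trivial partition for every other $e\in H$. From now on $\Q_e$, $X_e$, $M$ and $M_*$ denote the resulting objects. Put $X:=\bigcup_{e\in H}X_e$, so that $\P(X)\le n\eps$.

\begin{definition}[Good pairs of atoms]\label{good-def}
Let $e\in H$. A pair of atoms $A\in\Q_e$, $B\in\Q_{<e}$ is \emph{good} if
\begin{equation}\label{good}
\P(A|B)\ge\frac{2\eps}{|\Q_e|}\qquad\text{and}\qquad\P(X|B)\le\gamma .
\end{equation}
Let $Z_e$ be the union of the sets $A\cap B$ over the pairs that are not good.
\end{definition}

\begin{lemma}[Most pairs are good]\label{most}
For every $e\in H$ we have $\P(Z_e)\le(2+n/\gamma)\eps$.
\end{lemma}

\begin{proof}
The pairs violating the first condition contribute at most $\sum_{A,B}2\eps\P(B)/|\Q_e|=2\eps$. The atoms $B$ violating the second have total probability at most $\P(X)/\gamma$.
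\end{proof}

\begin{lemma}[Counting lemma]\label{counting}
Choose an atom $A_e\in\Q_e$ for each $e\in H$, and put $B_e:=\bigcap_{f\subsetneq e}A_f$. Suppose that each $B_e$ is non-empty, and so is an atom of $\Q_{<e}$, and that each pair $(A_e,B_e)$ is good. Then
\[
\P\Bigl(\bigcap_{e\in H}A_e\Bigr)\ge2^{-n-1}\prod_{e\in H}\P(A_e|B_e)\ge\frac12\Bigl(\frac{\eps}{M}\Bigr)^n .
\]
\end{lemma}

Before proving this lemma, we deduce the main theorem from it.

\begin{proof}[Proof of Theorem \ref{main}, given Lemma \ref{counting}]
For $e\in H_d$, let $E'_e$ be the union of the atoms of $\Q_{<e}$ that meet the set
\[
G_e:=E_e\setminus\bigcup_{f\subseteq e}Z_f .
\]
Since $E'_e\supseteq G_e$, Lemma \ref{most} gives $\P(E_e\setminus E'_e)\le n(2+n/\gamma)\eps$. For $|f|<d$, let $\B_f$ be generated by $\Q_f$ if $f\in H$, and let it be trivial otherwise. These $\sigma$-algebras have complexity at most $M_*$, and $E'_e\in\bigvee_{f\subsetneq e}\B_f\subseteq\A_e$.

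We claim that $\bigcap_{e\in H_d}E'_e$ is empty provided that
\begin{equation}\label{delta}
\delta<\tfrac12(\eps/M_*)^n .
\end{equation}
Suppose that it contains a point $x$. For $f\in H$ with $|f|<d$, let $A_f$ be the atom of $\Q_f$ containing $x$. For $e\in H_d$, pick a point $y^e\in G_e$ in the same atom of $\Q_{<e}$ as $x$, and let $A_e$ be the atom of $\Q_e$ containing $y^e$. Then $A_e\subseteq E_e$, and $y^e\in A_f$ for all $f\subseteq e$. Every $f\in H$ is contained in some $e\in H_d$, and the point $y^e$ then lies in $A_f\cap B_f$ but not in $Z_f$. Hence $B_f$ is non-empty and $(A_f,B_f)$ is good. Lemma \ref{counting} now gives
\[
\delta\ge\P\Bigl(\bigcap_{e\in H_d}E_e\Bigr)\ge\P\Bigl(\bigcap_{e\in H}A_e\Bigr)\ge\tfrac12(\eps/M_*)^n,
\]
contradicting \eqref{delta}.

It remains to choose $\eps$ in terms of $\delta$ and $J$. As $n\le2^{|J|}$, there is a sequence $\delta_1>\delta_2>\cdots$ tending to zero, and depending only on $J$, such that \eqref{delta} holds for $\eps=1/k$ whenever $\delta\le\delta_k$. If $\delta_{k+1}<\delta\le\delta_k$, we use $\eps=1/k$. If $\delta>\delta_1$, we take every $E'_e$ to be empty and every $\B_f$ to be trivial. The error is then $o_{\delta\to0;J}(1)$ and the complexity is $O_{J,\delta}(1)$.
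\end{proof}

\begin{remark}
The argument is effective, but the lexicographic descent gives bounds of Ackermann type, as do the earlier finitary proofs. We claim no quantitative improvement.
\end{remark}

\section{Proof of the counting lemma}\label{count-sec}

Abbreviate $A_{e_i}$, $B_{e_i}$, $X_{e_i}$ and $\eta(M)$ to $A_i$, $B_i$, $X_i$ and $\eta$. Define
\[
p_i:=\P(A_i|B_i),\qquad \pi_i:=p_1\cdots p_i,\qquad D_i:=A_i\setminus X_i,\qquad T_i:=D_1\cap\dots\cap D_i,
\]
with $\pi_0=1$ and $T_0=V_J$. Note that $D_i\in\A_{e_i}$. By \eqref{good} we have $2\eps/M\le p_i\le1$. This gives the second inequality of the lemma and, by \eqref{constants},
\begin{equation}\label{eta}
\eta\le\gamma\pi_i\qquad\text{for }0\le i\le n .
\end{equation}
For the first inequality it suffices to show that $\P(T_n)\ge2^{-n-1}\pi_n$.

Let $T\subseteq B_i$ be $e_i$-admissible. On $T$, the function $\E(1_{A_i}|\Q_{<e_i})$ is equal to $p_i$. Since $\eps/|\Q_{e_i}|\le p_i/2$, Lemma \ref{freeze} gives
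\[
\bigl|\P(T\cap D_i)-p_i\P(T\setminus X_i)\bigr|\le\tfrac12p_i\P(T\setminus X_i)+\eta .
\]
In particular,
\begin{equation}\label{step}
\tfrac12p_i\P(T\setminus X_i)-\eta\;\le\;\P(T\cap D_i)\;\le\;2p_i\P(T)+\eta .
\end{equation}

We first use the upper bound in \eqref{step} to show that
\begin{equation}\label{few}
\P(T_{i-1}\cap X_i)\le2^{n+1}\gamma\pi_{i-1}\qquad\text{for }1\le i\le n .
\end{equation}
Build the set $T_{i-1}\cap X_i$ in $i$ steps, starting from $V_J$ and intersecting successively with
\begin{itemize}
\item[(a)] the sets $D_j$ with $e_j\subsetneq e_i$, in increasing order of $j$;
\item[(b)] the set $X_i$;
\item[(c)] the remaining sets $D_j$ with $j<i$, in increasing order of $j$.
\end{itemize}

Consider the current set $T$ just before some $D_j$ is inserted. Every $D_k$ with $e_k\subsetneq e_j$ has already been inserted, so $T\subseteq B_j$. The set $T$ is also $e_j$-admissible. Indeed, a set inserted earlier in the same phase is a $D_k$ with $k<j$, so that $e_k\not\supseteq e_j$. If $D_j$ belongs to phase (c), we have also inserted the sets of phases (a) and (b), but these lie in $\A_{e_i}$, and $e_i\not\supseteq e_j$. By \eqref{step}, inserting $D_j$ therefore multiplies the probability by at most $2p_j$ and then adds at most $\eta$.

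Just before $X_i$ is inserted, the current set satisfies $B_i\setminus X\subseteq T\subseteq B_i$. The second condition in \eqref{good} gives $\P(T)\ge\P(B_i)/2$, and also
\[
\P(T\cap X_i)\le\gamma\P(B_i)\le2\gamma\P(T).
\]
So this step multiplies the probability by at most $2\gamma$.

The $i$ multipliers have product $2^i\gamma\pi_{i-1}$. Each is at most $2$, so the additive errors contribute at most $(1+2+\dots+2^{i-1})\eta\le2^i\eta$ in total. Hence $\P(T_{i-1}\cap X_i)\le2^i(\gamma\pi_{i-1}+\eta)$, and \eqref{few} follows from \eqref{eta}.

Now we use the lower bound in \eqref{step}. The set $T_{i-1}$ is $e_i$-admissible and contained in $B_i$, so \eqref{step}, \eqref{few} and \eqref{eta} give
\[
\P(T_i)\ge\tfrac12p_i\bigl(\P(T_{i-1})-2^{n+1}\gamma\pi_{i-1}\bigr)-\gamma\pi_i .
\]
Dividing by $\pi_i$, we obtain
\[
\frac{\P(T_i)}{\pi_i}\ge\frac12\cdot\frac{\P(T_{i-1})}{\pi_{i-1}}-2^{n+1}\gamma .
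\]
Since $\P(T_0)/\pi_0=1$, it follows that
\[
\frac{\P(T_n)}{\pi_n}\ge2^{-n}-2^{n+2}\gamma=2^{-n-1}.
\]
This proves Lemma \ref{counting}, and with it Theorem \ref{main}. \qed

\end{document}
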